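\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\intercal}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{A short proof of popular differences for four-point matrix patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $M_1,M_2\in\F_p^{k\times k}$. Suppose that $M_1$, $M_2$, and $M_1\pm M_2$ are invertible and that no two eigenvalues of $M_1M_2^{-1}$ sum to zero. Berger, Sah, Sawhney, and Tidor proved that a set of density $\alpha$ in $(\F_p^n)^k$ has many differences $d$ for which the pattern $x$, $x+M_1d$, $x+M_2d$, $x+(M_1+M_2)d$ occurs with density at least $\alpha^4-\epsilon$. We give a short proof. When the pattern is parametrized by its center, its count in a quadratically structured function becomes a sum of nonnegative terms and small Gauss sums. This removes the need for symmetrized quadratic factors, the strong regularity lemma, and the equidistribution theorem of the original argument.
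\end{abstract}

\maketitle

\section{Introduction}

\subsection{Popular differences and earlier work}
A random set of density $\alpha$ contains about an $\alpha^3$ fraction of the three-term progressions with any given nonzero difference. Green \cite{Gre05} proved that every set of density $\alpha$ in a long interval nearly attains this fraction for some nonzero difference, called a \emph{popular} difference. The corresponding statement for four-term progressions is due to Green and Tao, over both $\F_5^n$ \cite{Gre07} and the integers \cite{GT10}. It rests on a positivity phenomenon discovered in ergodic theory by Bergelson, Host, and Kra \cite{BHK05}.

Patterns with matrix coefficients were studied by Prendiville \cite{Pre15}, and the question of their popularity grew out of work of Ackelsberg, Bergelson, and Best \cite{ABB21}. For parallelograms $x$, $x+M_1d$, $x+M_2d$, $x+(M_1+M_2)d$ in $(\F_p^n)^k$, Berger, Sah, Sawhney, and Tidor \cite{BSST22} found that the spectrum of $M_1M_2^{-1}$ matters. They obtained popular differences when no two eigenvalues sum to zero, and showed by example that this condition cannot simply be dropped.

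Their proof, the only one we are aware of, develops a strong regularity lemma for quadratic factors adapted to the product structure of $(\F_p^n)^k$. It then determines the subspace on which the values of such a factor at the four points equidistribute, and extracts positivity from a symmetry of that subspace \cite[Sections~3--5]{BSST22}.

\subsection{Contributions of this note}
We show that the joint distribution at the four points need not be computed. Write the parallelogram as $y\pm Pd$, $y\pm Qd$, where $y$ is its center, and expand a structured function into quadratic phases. If each pair of opposite vertices carries conjugate phases, then the total phase is linear in $d$, and the term is nonnegative. Every other term is small, as one sees by looking only at the two slices $d=0$ and $y=0$. This works for arbitrary quadratic polynomials, so the product structure plays no role. A single energy increment then passes to general functions. The one substantial result we quote is the inverse theorem for the $U^3$-norm, which \cite{BSST22} also uses as a black box.

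Several ingredients are borrowed. The closest model is the treatment of scalar four-term progressions by Green and Tao \cite[Sections~4--5]{GT12}, who apply the inverse theorem on affine subspaces and, following \cite{BHK05}, obtain positivity by pairing Fourier coefficients with their conjugates. Calculating directly with quadratic phases, separated by a gap in their ranks, is an approach of Gowers and Wolf \cite[Lemma~5.1]{GW11}. Lemma~\ref{lem:sylvester} is a rank version of the usual proof of Sylvester's theorem on the equation $AX=XB$. Our contribution is the use of centered coordinates in Lemma~\ref{lem:phase}, which lets these tools handle matrix patterns. Setting each variable to zero also appears in \cite[Lemma~4.7]{BSST22}, but the uncentered calculation there uses the mixed terms as well and solves a system of three matrix equations.

\subsection{Summary of results}
We prove the main theorem of \cite{BSST22}.\footnote{The fixed parameter $k$ is omitted from the notation for the constants in \cite{BSST22}. They depend on it there too, through \cite[Theorem~3.2]{BSST22}.}

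\begin{theorem}[{\cite[Theorem~1.2]{BSST22}}]\label{thm:main}
Fix an odd prime $p$ and $k\ge1$. Suppose that $M_1,M_2\in\F_p^{k\times k}$, that $M_1$, $M_2$, $M_1-M_2$, $M_1+M_2$ are invertible, and that no two eigenvalues of $M_1M_2^{-1}$ in $\overline{\F}_p$ sum to zero. Let $\alpha,\epsilon>0$, and let $A\subseteq(\F_p^n)^k$ have at least $\alpha p^{nk}$ elements. Then
\[
\#\{x\in(\F_p^n)^k: x,\ x+M_1d,\ x+M_2d,\ x+(M_1+M_2)d\in A\}\ge(\alpha^4-\epsilon)p^{nk}
\]
for $\Omega_\epsilon(p^{nk})$ values of $d\in(\F_p^n)^k$. In particular, this holds for some $d\ne0$ once $n\ge n_0(\epsilon,k,p)$.
\end{theorem}

The argument applies equally to $[0,1]$-valued functions, and it uses $k$ only as a bound on the degree of a minimal polynomial. See Theorem~\ref{thm:functional}.

\subsection{Notation and outline}
All constants may depend on $p$ and $k$; other dependencies are shown by subscripts. We write $e(t)=\exp(2\pi it/p)$ and $\norm{f}_2^2=\E|f|^2$. A \emph{quadratic} on $\F_p^N$ is a function $q(x)=x^\TT Sx+v^\TT x+a$ with $S$ symmetric, possibly zero. We call $S$ the \emph{matrix} of $q$ and put $\rank q=\rank S$. A real-valued function has \emph{complexity at most $m$} if it has the form $F(q_1(x),\ldots,q_m(x))$ for quadratics $q_1,\ldots,q_m$ and some $F\colon\F_p^m\to\R$.

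Section~\ref{sec:gowers} sets up the count, Section~\ref{sec:positivity} treats functions of bounded complexity, and Section~\ref{sec:popular} completes the proof.

\section{Gowers norms and the centered pattern}\label{sec:gowers}

From now on $V=\F_p^N$, and $J$ is an $N\times N$ matrix over $\F_p$ with the following properties:
\begin{itemize}
\item $J$, $J-I$, and $J+I$ are invertible;
\item the minimal polynomial of $J$ has degree at most $k$;
\item $\lambda+\lambda'\ne0$ for all eigenvalues $\lambda,\lambda'\in\overline{\F}_p$ of $J$.
\end{itemize}
Since $J^k$ is a linear combination of lower powers of $J$, every subspace $K\le V$ contains the $J$-invariant subspace
\begin{equation}\label{eq:core}
K^\circ=\bigcap_{j=0}^{k-1}J^{-j}K,\qquad\text{and}\qquad\codim K^\circ\le k\codim K.
\end{equation}

Put $P=(J+I)/2$ and $Q=(J-I)/2$. For a coset $C$ of a $J$-invariant subspace $H$, define
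\[
\Lambda_C(f)=\E_{y\in C,\,d\in H}\,f(y+Pd)f(y-Pd)f(y+Qd)f(y-Qd).
\]
All four points lie in $C$. The substitution $y=x+Pd$ gives
\begin{equation}\label{eq:center}
\E_{x\in V,\,d\in H}\,f(x)f(x+d)f(x+Jd)f(x+(I+J)d)=\E_{C\in V/H}\,\Lambda_C(f).
\end{equation}

\begin{definition}
For a coset $C$ of a subspace $H$ and a function $f\colon C\to\R$, the \emph{Gowers $U^3$-norm} is given by
\[
\norm{f}_{U^3(C)}^8=\E_{x\in C,\,h_1,h_2,h_3\in H}\prod_{\omega\in\{0,1\}^3}f(x+\omega_1h_1+\omega_2h_2+\omega_3h_3).
\]
\end{definition}

The next estimate is of a standard type going back to Gowers \cite{Gow01}; compare \cite[Lemma~2.2]{BSST22}. We include the usual proof.

\begin{lemma}\label{lem:control}
If $C$ is a coset of a $J$-invariant subspace $H$ and $f,g\colon V\to[0,1]$, then
\[
|\Lambda_C(f)-\Lambda_C(g)|\le4\norm{f-g}_{U^3(C)}.
\]
\end{lemma}

\begin{proof}
Translate so that $C=H$. By telescoping, the difference is a sum of four averages $\E_{y,d\in H}\prod_{i=0}^3f_i(y+L_id)$, in which $f_0=f-g$, all $|f_i|\le1$, and $L_0,\ldots,L_3$ is an ordering of $\pm P,\pm Q$. For $i\ne0$ the matrix $L_0-L_i$ is, up to sign, one of $I$, $J$, $J\pm I$, and so restricts to an automorphism of $H$. For independent uniform $u_0,\ldots,u_3\in H$, set
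\[
d=\sum_{i=1}^3(L_0-L_i)^{-1}u_i,\qquad y=u_0+u_1+u_2+u_3-L_0d.
\]
Then $(y,d)$ is uniform on $H^2$, and $y+L_id$ does not involve $u_i$ when $i\ne0$. For $i=1,2,3$ in turn, apply Cauchy--Schwarz in all variables other than $u_i$. This removes every occurrence of $f_i$ and replaces $u_i$ by two independent copies $u_i^0,u_i^1$. Hence the eighth power of each average is at most
\[
\E\prod_{\omega\in\{0,1\}^3}f_0(u_0+u_1^{\omega_1}+u_2^{\omega_2}+u_3^{\omega_3})=\norm{f_0}_{U^3(H)}^8.\qedhere
\]
\end{proof}

We use the inverse theorem of Green and Tao \cite[Theorem~2.3 and the subsequent remarks]{GT08} in qualitative form. For an explicit statement covering every odd $p$, see \cite[Corollary~1.2]{GGMT24}.

\begin{theorem}[Inverse theorem]\label{thm:inverse}
For every $\eta>0$ there is $\gamma(\eta)>0$, depending only on $\eta$ and $p$, with the following property. If $C$ is an affine subspace of $V$ and $f\colon C\to[-1,1]$ satisfies $\norm{f}_{U^3(C)}\ge\eta$, then $|\E_{x\in C}f(x)e(q(x))|\ge\gamma(\eta)$ for some quadratic $q$ on $V$.
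\end{theorem}

The theorem is usually stated on a vector space. The form above follows by pulling back along an affine map $V\to\F_p^{\dim C}$ that is bijective on $C$.

\section{Rank estimates and positivity}\label{sec:positivity}

This section proves the required lower bound for structured functions.

\begin{proposition}\label{prop:structured}
Let $\epsilon>0$ and let $g\colon V\to[0,1]$ have complexity at most $m$. There is a $J$-invariant subspace $H$ of codimension $O_{m,\epsilon}(1)$ such that every coset $C$ of $H$ satisfies
\[
\Lambda_C(g)\ge\big(\E_{x\in C}\,g(x)\big)^4-\epsilon.
\]
\end{proposition}

\subsection{Quadratic phases on the pattern}
We begin with the standard Gauss sum bound.

\begin{lemma}\label{lem:gauss}
If $q$ is a quadratic on $\F_p^\ell$ and $C$ is a coset of a subspace $H$ of codimension $c$, then $|\E_{x\in C}\,e(q(x))|\le p^{c-(\rank q)/2}$.
\end{lemma}

\begin{proof}
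Let $S$ be the matrix of $q$. The square of the left side is $\E_{h\in H}\E_{x\in C}\,e(q(x+h)-q(x))$, and the inner average vanishes unless $Sh\in H^\perp$. This happens for at most $p^c\cdot p^{\ell-\rank S}$ of the $p^{\ell-c}$ choices of $h$.
\end{proof}

The spectral condition enters only through the following lemma.

\begin{lemma}\label{lem:sylvester}
Every $N\times N$ matrix $S$ over $\F_p$ satisfies $\rank S\le k\rank(J^\TT S+SJ)$.
\end{lemma}

\begin{proof}
Let $K=\ker(J^\TT S+SJ)$ and let $\mu$ be the minimal polynomial of $J$. On the invariant subspace $K^\circ$ we have $SJ=-J^\TT S$, and therefore $\mu(-J^\TT)Sx=S\mu(J)x=0$ for $x\in K^\circ$. The eigenvalues of $\mu(-J^\TT)$ are the numbers $\mu(-\lambda)$, with $\lambda$ an eigenvalue of $J$, and none of these is zero. Thus $K^\circ\subseteq\ker S$, and \eqref{eq:core} gives the result.
\end{proof}

\begin{lemma}\label{lem:phase}
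Given quadratics $q_1,\ldots,q_4$ on $V$, define a quadratic on $V\times V$ by
\begin{equation}\label{eq:phase}
\phi(y,d)=q_1(y+Pd)-q_2(y-Pd)+q_3(y+Qd)-q_4(y-Qd).
\end{equation}
\begin{enumerate}
\item[(a)] If $q_1=q_2$ and $q_3=q_4$, then $\E_{d\in H}\,e(\phi(y,d))\in\{0,1\}$ for every $y\in V$ and $H\le V$.
\item[(b)] In general, both $q_1-q_2$ and $q_3-q_4$ have rank at most $2k\rank\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a quadratic $q$ and fixed $y$, the function $h\mapsto q(y+h)-q(y-h)$ is a linear form. So in (a) we are averaging a character of $H$.

For (b), let $S$ and $T$ be the matrices of $q_1-q_2$ and $q_3-q_4$. The quadratics $\phi(y,0)$ and $\phi(0,d)$ have matrices
\[
Y=S+T\qquad\text{and}\qquad D=P^\TT SP+Q^\TT TQ.
\]
These are blocks of the matrix of $\phi$, so each has rank at most $\rank\phi$. Moreover,
\begin{align*}
D-Q^\TT YQ&=P^\TT SP-Q^\TT SQ=\tfrac12(J^\TT S+SJ),\\
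P^\TT YP-D&=P^\TT TP-Q^\TT TQ=\tfrac12(J^\TT T+TJ).
\end{align*}
Both left sides have rank at most $2\rank\phi$. Now apply Lemma~\ref{lem:sylvester}.
\end{proof}

\subsection{Counting in a structured function}
To use Lemma~\ref{lem:phase}, we pass to cosets on which the quadratics of low rank are constant.

\begin{proof}[Proof of Proposition~\ref{prop:structured}]
Put $w=p^m$, choose an integer $s\ge1$ with $5w^4p^{-s}\le\epsilon$, and put $t=4k(2kw+s)$. Express $g$ as a function $F\colon\F_p^m\to[0,1]$ of $m$ quadratics, and let $W$ be their span, so that $|W|\le w$. Fourier inversion for $F$ gives
\begin{equation}\label{eq:expansion}
g=\sum_{q\in W}a_q\,e(q),\qquad\sum_{q\in W}|a_q|\le w.
\end{equation}

One of the $w+1$ disjoint intervals $[t^j,t^{j+1})$, $0\le j\le w$, contains the rank of no element of $W$. Call it $[r,tr)$. A quadratic $x^\TT Sx+v^\TT x+a$ of rank less than $r$ is constant on the cosets of $\ker S\cap v^\perp$, which has codimension at most $r$. Let $K$ be the intersection of these subspaces over all $q\in W$ of rank less than $r$, and take $H=K^\circ$. Then
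\[
\codim H\le kwr\le kwt^w=O_{m,\epsilon}(1).
\]

Fix a coset $C$ of $H$. The elements of $W$ that are constant on $C$ form a subspace; let $W'$ be a complement to it in $W$. Absorbing the constant phases into the coefficients of \eqref{eq:expansion}, we get
\[
g=\sum_{q\in W'}b_q\,e(q)\quad\text{on }C,\qquad\sum_{q\in W'}|b_q|\le w.
\]
A nonzero element of $W'$ is not constant on $C$. Its rank is therefore at least $r$, and hence at least $tr$. Since $g$ is real, we may conjugate the second and fourth factors of $\Lambda_C(g)$ to obtain
\[
\Lambda_C(g)=\sum_{q_1,q_2,q_3,q_4\in W'}b_{q_1}\overline{b_{q_2}}\,b_{q_3}\overline{b_{q_4}}\;\E_{y\in C,\,d\in H}\,e(\phi(y,d)),
\]
with $\phi$ as in \eqref{eq:phase}.

The terms with $q_1=q_2$ and $q_3=q_4$ are nonnegative by Lemma~\ref{lem:phase}(a), and one of them is $|b_0|^4$. In every other term, $\rank\phi\ge tr/(2k)$ by Lemma~\ref{lem:phase}(b). Lemma~\ref{lem:gauss}, applied to $C\times H$, then bounds the average in modulus by $p^{2kwr-tr/(4k)}=p^{-sr}\le p^{-s}$. Consequently
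\[
\Lambda_C(g)\ge|b_0|^4-w^4p^{-s}.
\]

Finally, let $\beta=\E_{x\in C}\,g(x)\in[0,1]$. For nonzero $q\in W'$, Lemma~\ref{lem:gauss} gives $|\E_{x\in C}\,e(q(x))|\le p^{kwr-tr/2}\le p^{-s}$. Thus $|b_0|\ge\beta-wp^{-s}$, and so $|b_0|^4\ge\beta^4-4wp^{-s}$ by convexity. We conclude that $\Lambda_C(g)\ge\beta^4-5w^4p^{-s}\ge\beta^4-\epsilon$.
\end{proof}

\section{Popular differences for four-point patterns}\label{sec:popular}

It remains to remove the complexity assumption. We do so by applying Proposition~\ref{prop:structured} to a best structured approximation.

\begin{theorem}\label{thm:functional}
Let $V$ and $J$ be as in Section~\ref{sec:gowers}, let $\epsilon>0$, and let $f\colon V\to[0,1]$. There is a $J$-invariant subspace $H$ of codimension $O_\epsilon(1)$ such that
\begin{equation}\label{eq:goal}
\E_{x\in V,\,d\in H}\,f(x)f(x+d)f(x+Jd)f(x+(I+J)d)\ge(\E f)^4-\epsilon.
\end{equation}
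\end{theorem}

\begin{proof}
Put $\gamma=\gamma(\epsilon/12)$ and $\delta=\gamma\epsilon/3$. Let $\Delta(m)$ be the minimum of $\norm{f-g}_2^2$ over all $g\colon V\to\R$ of complexity at most $m$. For a fixed list of quadratics, the best $g$ is obtained by averaging $f$ over their joint level sets. The minimum is therefore attained by some $g\colon V\to[0,1]$ with $\E g=\E f$.

Apply Proposition~\ref{prop:structured} to this $g$ with error $\epsilon/3$. We obtain a $J$-invariant subspace $H=H_m$ of codimension at most $c(m)$, an integer depending only on $m,\epsilon,k,p$. By Jensen's inequality,
\[
\E_{C\in V/H}\,\Lambda_C(g)\ge(\E f)^4-\epsilon/3.
\]
We claim that if $H_m$ fails \eqref{eq:goal}, then
\begin{equation}\label{eq:decrement}
\Delta(m')\le\Delta(m)-\delta^2,\qquad\text{where }m'=m+c(m)+p^{c(m)}.
\end{equation}

Indeed, in that case \eqref{eq:center} shows that $\Lambda_C(g)-\Lambda_C(f)$ has average greater than $2\epsilon/3$. As it never exceeds $1$, it is at least $\epsilon/3$ on at least an $\epsilon/3$ fraction of the cosets. On each such coset $C$, Lemma~\ref{lem:control} gives $\norm{f-g}_{U^3(C)}\ge\epsilon/12$. Theorem~\ref{thm:inverse} then supplies a quadratic $q_C$ and a complex number $z_C$ of modulus $1$ with
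\[
\E_{x\in C}\,(f(x)-g(x))\,z_C\,e(q_C(x))\ge\gamma.
\]
Define $\psi=\operatorname{Re}(z_C\,e(q_C))$ on these cosets and $\psi=0$ elsewhere. Then $|\psi|\le1$ and $\E[(f-g)\psi]\ge\delta$, so
\[
\norm{f-g-\delta\psi}_2^2\le\norm{f-g}_2^2-2\delta^2+\delta^2=\Delta(m)-\delta^2.
\]
The function $g+\delta\psi$ is determined by the $m$ quadratics defining $g$, at most $c(m)$ linear forms defining $H$, and at most $p^{c(m)}$ quadratics $q_C$. This proves \eqref{eq:decrement}.

Start from $m=0$ and repeatedly replace $m$ by $m'$. Since $0\le\Delta\le1$, inequality \eqref{eq:decrement} can hold at most $\delta^{-2}$ times in succession. Hence $H_m$ satisfies \eqref{eq:goal} for some $m=O_\epsilon(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\epsilon\le\alpha^4$. Let $J$ be the map induced by $M_1M_2^{-1}$ on $V=(\F_p^n)^k$. It is a direct sum of $n$ copies of that matrix, so it has the same eigenvalues and minimal polynomial. Also $M_1M_2^{-1}\pm I=(M_1\pm M_2)M_2^{-1}$ is invertible, and $\lambda+\lambda\ne0$ for every eigenvalue because $\lambda\ne0$ and $p$ is odd. Thus $J$ meets the assumptions of Section~\ref{sec:gowers}.

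Apply Theorem~\ref{thm:functional} to $f=1_A$ with error $\epsilon/2$. The quantity
\[
\E_{x\in V}\,1_A(x)1_A(x+h)1_A(x+Jh)1_A(x+(I+J)h)
\]
is at most $1$ and has average at least $\alpha^4-\epsilon/2$ over $h\in H$. It is therefore at least $\alpha^4-\epsilon$ for at least $\epsilon|H|/2=\Omega_\epsilon(p^{nk})$ values of $h$. For each of them, $d=M_2^{-1}h$ has the required property, since $h=M_2d$ and $Jh=M_1d$. For large $n$ there are at least two such $d$, so one is nonzero.
\end{proof}

\begin{remark}
Without the spectral condition, the step that fails is Lemma~\ref{lem:sylvester}. Take $p=5$ and $J(x_1,x_2)=(2x_1,-2x_2)$ on $(\F_5^n)^2$. The matrix $S$ of the form $x_1\cdot x_2$ has full rank, yet $J^\TT S+SJ=0$. This form is the one that drives the counterexample in \cite[Section~6]{BSST22}.
\end{remark}

\end{document}
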